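# Radiative Instability of Localized Breathing Modes in Granular Crystals with Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlinear localized modes of an infinite precompressed Hertzian chain with light impurities. Computations on finite chains have found weak oscillatory instabilities of these modes and attributed them to finite size. We prove that the modes exist at every frequency between the phonon band and the top defect frequency, and we count their unstable Floquet multipliers near the linear limit. There, the mode of a single impurity is spectrally stable. For two identical impurities that are not in contact and support two modes, the lower mode is spectrally stable, but the upper one is linearly and orbitally unstable, because it decays into the lower mode and sound. For well-separated impurities, we prove instability with no restriction on amplitude, at almost every frequency in the gap.

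## I. Introduction

This paper concerns the stability of the vibrations trapped by light impurities in a compressed chain of beads. The question joins three subjects: discrete breathers, defect modes of granular crystals, and instabilities caused by radiation.

Discrete breathers are localized periodic motions of nonlinear lattices [2]. They have been constructed near a decoupled limit [3], variationally [4], and by center manifold reduction [5], which also applies to weakly inhomogeneous Klein–Gordon chains [6]. For chains of Fermi–Pasta–Ulam (FPU) type, stability is known mostly from computation, although Arioli and Koch [7] gave computer-assisted proofs for particular solutions. Computations need care, since a finite lattice has weak instabilities that vanish as its size grows [8].

Theocharis *et al.* [1] computed nonlinear localized modes (NLMs) in a Hertzian chain of 79 beads with one or two light impurities. For one impurity, they followed an NLM across the gap above the phonon band. For two impurities separated by one bead, they found two branches, and a symmetry-breaking bifurcation on the lower one. They classed the weak instabilities of the single-impurity branch, of the upper branch, and of the start of the lower branch as finite-size effects. Experiments followed [9]; see the review [10]. We know of no proof of stability or instability for these modes.

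Radiation can destabilize a motion whose perturbations carry negative energy [11]. For nonlinear Schrödinger equations, this is expressed by a Fermi golden rule for embedded eigenvalues [12]. Flach and Gorbach [13] observed size-independent instabilities numerically in homogeneous FPU chains with a cubic potential term.

Here we treat the infinite chain with the exact Hertz law and prove four results.

1. NLMs exist at every frequency between the band and the top defect frequency, for any finite set of light impurities that binds a mode (Theorem 1).
2. Near the linear limit, under stated nondegeneracy conditions, an NLM has one unstable pair of multipliers for each lower defect mode within one bandwidth, and no others (Theorem 2). For one impurity of any radius, it is therefore spectrally stable, as predicted in [1].
3. For two identical impurities that are not in contact and support two modes, these conditions always hold. The lower branch starts out stable, but **the upper branch is unstable on the infinite chain** (Theorem 3). This corrects the picture in [1].
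4. For large separations, the instability occurs at almost every frequency in the gap, with no restriction on amplitude and with loss of contact allowed (Theorem 4).

The golden-rule mechanism is that of [11,12]. We also borrow monotone iteration [14], Struwe's use of differentiability in a monotone parameter [15], and the ground-state representation of a positive kernel.

Section II sets up the host chain, Sec. III treats finitely many impurities, and Sec. IV treats pairs. Section V lists what remains open.

## II. Monoatomic Granular Chain

Contact $n\in\mathbb Z$ joins beads $n$ and $n+1$. It carries the force $A_n[\delta_n+u_n-u_{n+1}]_+^{3/2}$, where $u_n$ is the displacement and $A_n\delta_n^{3/2}=F_0$ is the static load. We measure mass in units of the host mass $M$, length in units of the host overlap $\delta$, and time in units of $(2M\delta/3F_0)^{1/2}$. Let $m_n$ be the masses, $c_n=\delta_n/\delta$, $v_n=\dot u_n$ and $y_n=(u_n-u_{n+1})/c_n$. Then

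$$c_n\dot y_n=v_n-v_{n+1},\qquad m_n\dot v_n=\phi(y_{n-1})-\phi(y_n),\qquad \phi(y)=\tfrac23\big([1+y]_+^{3/2}-1\big).\tag{1}$$

The function $\phi$ is $C^1$, convex and nondecreasing, with $\phi\ge-2/3$ and $\phi'(y)=1+y/2+O(y^2)$.

In the host, $m_n=c_n=1$. Phonons have frequency $2\sin(q/2)$, so the cutoff is $2$. The following lemma excludes out-of-phase oscillations of the host above the cutoff.

**Lemma 1.** *Let $\omega>2$ and $Y_0\in\mathbb R$. Suppose that $s\in C^2[0,\pi]$ has mean zero and satisfies $|s|\le3$, $s'(0)=s'(\pi)=0$, $\int_0^\pi\phi(Y_0+s)=0$ and*
$$-\omega^2s''=2[\phi(Y_0+s)-\phi(Y_0-s)].$$
*Then $s=0$ and $Y_0=0$.*

*Proof.* Jensen's inequality gives $Y_0\le0$. For $0\le u\le3$, we then have
$$\phi'(Y_0+u)+\phi'(Y_0-u)\le\sqrt{1+u}+[1-u]_+^{1/2}\le2.$$
Multiplying the equation by $s$ and using Wirtinger's inequality gives $\omega^2\int s'^2\le4\int s^2\le4\int s'^2$. Hence $s=0$, and so $Y_0=0$. ∎

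## III. Monoatomic Granular Chain with Impurities

### A. Model

We replace $P\geq1$ beads by smaller ones of the same material. An impurity of radius ratio $\rho<1$ has mass $m=\rho^3$. Its contact with a host bead has $c=[(1+\rho)/2\rho]^{1/3}$. In all cases $m_n\le1\le c_n$. Eliminating $v$ from (1) gives

$$\ddot y=-L\phi(y),\qquad (Lf)_n=\frac1{c_n}\Big(\frac{f_n-f_{n-1}}{m_n}+\frac{f_n-f_{n+1}}{m_{n+1}}\Big).\tag{2}$$

The operator $L\geq 0$ is self-adjoint for $\langle f,g\rangle=\sum c_nf_n^*g_n$. For $2\pi$-periodic functions of $\tau=\omega t$, the bracket also includes the average over $\tau$. An overbar denotes this average, and a prime on such a function denotes $\partial_\tau$.

An NLM is a nonconstant periodic solution of (1) that decays exponentially in $n$. We write
$$h=\phi(y),\qquad a=\phi'(y),\qquad b=a-1.$$
The mean force does not depend on $n$, so $\bar h=0$. Let $H=\omega^{-2}L(-\partial_\tau^2)^{-1}$ on mean-free functions, and let $H=0$ on constants. NLMs are then the localized nonconstant solutions of

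$$y-\bar y=Hh,\qquad \bar h=0.\tag{3}$$

The monodromy operator of an NLM acts on $\ell^2\times\ell^2$. Since $b_n\to0$, it is a compact perturbation of a unitary operator. Its spectrum outside the unit circle therefore consists of isolated eigenvalues of finite multiplicity, the *unstable multipliers*. The NLM is *spectrally stable* if there are none.

An unstable multiplier implies orbital instability in $\ell^2\times\ell^2$. Indeed, the Poincaré map is a $C^1$ local diffeomorphism. Its derivative has spectrum outside, but none on, some circle of radius greater than $1$. The strong unstable manifold theorem [16] then gives a solution off the orbit that converges to it as $t\to-\infty$.

### B. Harmonic Approximation (Linear Analysis)

Above the band $[0,4]$, $L$ has simple eigenvalues $\omega_1^2>\dots>\omega_N^2$, with real normalized eigenvectors $e_j$. By Sturm's theorem, $(-1)^ne_{j,n}$ changes sign exactly $j-1$ times [17]. We call the band edge *regular* if $Lf=4f$ has no nonzero bounded solution.

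**Lemma 2.** *We have $N\le P$. If $N=P$, the band edge is regular.*

*Proof.* Impose the $P$ conditions $f_n=f_{n-1}$, one at each impurity bead. Summation by parts gives $\langle f,(L-4)f\rangle\le-\sum(f_n+f_{n-1})^2$, which is negative unless $f=0$. Thus $N\le P$.

Suppose that $N=P$ and that $g\neq0$ is a bounded solution of $Lg=4g$. Then $g$ is orthogonal to each $e_j$, and $g_n+g_{n-1}=0$ for large $|n|$. Some nontrivial combination $f$ of $g,e_1,\dots,e_N$ satisfies the $P$ conditions. The same summation applies, yet $\langle f,(L-4)f\rangle\ge0$. This is a contradiction. ∎

In the host, a defect mode decays by a factor $-\lambda$ per site, where $\omega^2=2+\lambda+1/\lambda$ and $0<\lambda<1$. For one impurity, matching gives $c\omega^2=2/m+1+\lambda$. This has a root $\omega_*>2$, because $m(2c-1)\le mc^2<1$. So $N=P=1$ for every $\rho<1$.

We shall need
$$G(\zeta)=L(\zeta^2-L)^{-1}=-1+\zeta^2R(\zeta),\qquad R(\zeta)=(\zeta^2-L)^{-1}.$$
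Fix a small $\gamma>0$, and give kernels the norm $|G|_\gamma=\sup e^{-\gamma(|n|+|n'|)}|G_{nn'}|$.

Put $\zeta=2\sin(q/2)$, and let $f^\pm$ solve $Lf=\zeta^2f$ with $f_n^\pm=e^{\pm iqn}$ for large $\pm n$. Then [17]

$$R_{nn'}=\frac{f^+_{\max(n,n')}f^-_{\min(n,n')}}{[f^+,f^-]},\qquad [f,g]=\frac{f_ng_{n-1}-f_{n-1}g_n}{m_n}.\tag{4}$$

Near the real axis, $|f^\pm_n|\le C(1+|n|)e^{|\operatorname{Im}q||n|}$. For real $q$, we have $|[f^+,f^-]|\ge2|\sin q|$, since the transmission coefficient has modulus at most $1$. At a regular edge, the Wronskian does not vanish at $q=\pm\pi$.

Thus, if the edge is regular, $G$ is bounded and continuous in $|\cdot|_\gamma$ on the closed upper half-plane away from the simple poles $\pm\omega_j$. It also continues analytically through $\zeta=0$, with $G(0)=-1$.

Suppose that $\nu=|\omega_i-\omega_j|=2\sin(q/2)$ lies in $(0,2)$. Let $w=e_ie_j$, and let $\psi^\pm$ be the scattering states of frequency $\nu$ with unit incident amplitude. The eigenfunction expansion gives

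$$\operatorname{Im}\langle w,G(\pm\nu+i0)w\rangle=\mp\Gamma_{ij},\qquad \Gamma_{ij}=\frac{\nu^2}{4\sin q}\sum_\pm|\langle w,\psi^\pm\rangle|^2.\tag{5}$$

### C. Continuation Analysis

Write $\tilde f_n(\tau)=f_n(\tau+n\pi)$. We call an NLM *staggered* if it is even in $\tau$ and $\tilde y_n'<0$ on $(0,\pi)$ for all $n$. This is the sign pattern of $e_1\cos\tau$.

**Theorem 1.** *Let $N\ge1$. For every $\omega\in(2,\omega_1)$, there is a staggered NLM of frequency $\omega$, the maximal NLM constructed below. For almost every $\omega$, it has two further properties.*

*(a) It is continuous at $\omega$. Its difference quotients in $\omega$ have an even subsequential limit $\chi\in\ell^1(C^0)$ with*
$$\chi-\bar\chi=H(a\chi-2h/\omega),\qquad \overline{a\chi}=0,\qquad \beta:=-\langle h,Ha\chi\rangle\ge0.\tag{6}$$

*(b) The only solutions $\eta\in\ell^2(L^2)$ of $\eta-\bar\eta=Ha\eta$, $\overline{a\eta}=0$ are the multiples of $y'$.*

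*Proof. An order-preserving map.* For even $y$, introduce the impulse $Q_n(\tau)=\int_0^\tau\tilde h_n$ on $[0,\pi]$, and put $Q^\vee(\tau)=Q(\pi-\tau)$. Equation (3) becomes $Q_n(\pi)=0$ and

$$-\omega^2\tilde y'=BQ,\qquad (BQ)_n=\frac1{c_n}\Big(\frac{Q_n+Q_{n-1}^\vee}{m_n}+\frac{Q_n+Q_{n+1}^\vee}{m_{n+1}}\Big).\tag{7}$$

The operator $B$ is symmetric and preserves positivity.

Given $r\in C[0,\pi]$, let $Y$ be the unique primitive of $-r$ with $\int_0^\pi\phi(Y)=0$. Set $\Phi(r)(\tau)=\int_0^\tau\phi(Y)$. Then $\Phi(r)\le\frac23(\pi-\tau)$. Also $|Y|\le\pi\sup|r|$, because $Y$ vanishes somewhere.

For two functions $r_1,r_2$, write $\phi(Y_1)-\phi(Y_2)=\hat a\,(Y_1-Y_2)$, where $\hat a\ge0$ is the average of $\phi'$ between $Y_1$ and $Y_2$. With $A(\tau)=\int_0^\tau\hat a$, integration gives

$$\Phi(r_1)-\Phi(r_2)=g_{\hat a}(r_1-r_2),\qquad g_{\hat a}(\tau,s)=\frac{A(\min(\tau,s))\,[A(\pi)-A(\max(\tau,s))]}{A(\pi)}\ge0.\tag{8}$$

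Here $g_{\hat a}$ also denotes the integral operator with this kernel. If $\hat a$ is close to $1$, the ratio $g_{\hat a}/g_1$ is uniformly close to $1$. Moreover, $g_1\sin\tau=\sin\tau$.

We seek fixed points of the order-preserving map $T_\omega Q=\Phi(\omega^{-2}BQ)$, with $\Phi$ applied site by site.

*Existence.* The iterates of the constant $2\pi/3$ decrease and are uniformly Lipschitz. They converge to a fixed point $Q_\omega\ge0$, which defines the maximal NLM. It dominates every subsolution $0\le Q\le T_\omega Q$, so it is nonincreasing in $\omega$.

The function $Q=\epsilon|e_1|\sin\tau$ satisfies $BQ=\omega_1^2Q$. By (8), it is a subsolution for small $\epsilon$ when $\omega<\omega_1$. Hence $Q_\omega>0$ on $(0,\pi)$, and (7) shows that $y$ is staggered.

*Decay.* In the host chain, the iterates do not depend on $n$. Their limit satisfies $-\omega^2Y'=2(Q+Q^\vee)\le4\pi/3$. So $s=Y-Y(\pi/2)$ is odd about $\pi/2$, with $|s|\le\pi^2/6$. By Lemma 1, the limit is zero.

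Each iteration couples only neighbors. It follows that $Q_{\omega,n}\to0$ as the distance from $n$ to the impurities grows. At distant sites, (8) shows that the bounded sequence $S_n=\sup(Q_{\omega,n}/\sin\tau)$ obeys
$$S_n\le\theta(2S_n+S_{n-1}+S_{n+1}),\qquad 4\theta<1.$$
Therefore $Q_{\omega,n}$, $y_n$ and $y_n'$ are $O(e^{-\kappa\,\mathrm{dist}})$ for some $\kappa>0$. The constants do not depend on the positions of the impurities.

*Part (a).* The monotone function $\sum_n\int Q_{\omega,n}$ is differentiable almost everywhere. At such a point, the nonnegative quotients $(Q_{\omega'}-Q_\omega)/(\omega-\omega')$ are bounded in $\ell^1(L^1)$ as $\omega'\to\omega$.

The difference of the two functions $\tilde y_n$ vanishes somewhere, since both have zero mean force. So (7) bounds the quotients of $y$ in $\ell^1(C^0)$. This bounds those of $Q$, and then those of $y$, in $\ell^1(C^1)$.

A subsequence converges at every site. The limits $\chi$ and $U=-\int_0^\tau\tilde a\tilde\chi\ge0$ satisfy (6), because $\beta=\omega^{-2}\langle Q_\omega,BU\rangle$. By (8), they also satisfy
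$$U=K(U+2Q_\omega/\omega),\qquad K=\omega^{-2}g_{\tilde a}B.$$

*Part (b).* The even and odd parts of $\eta$ decouple. If $\eta$ is even, then $Z=\int_0^\tau\tilde a\tilde\eta$ satisfies $Z=KZ$. Hence
$$\langle BU,|Z|\rangle\le\langle KU,B|Z|\rangle=\langle BU,|Z|\rangle-\tfrac2\omega\langle KQ_\omega,B|Z|\rangle.$$
Since $KQ_\omega>0$ wherever $\tilde a>0$ in $(0,\pi)$, we get $Z=0$ there. Elsewhere $Z'=0$, so $Z\equiv0$. Then $\eta$ is constant in $\tau$, and $\overline{a\eta}=0$ gives $\eta=0$.

On odd functions, in the shifted variables, $H$ is $\omega^{-2}g_1B$. Its kernel in $x=(n,\tau)$, $0<\tau<\pi$, is nonnegative, and it is positive when $|n-n'|\le1$. The function $\varphi=-\tilde y'>0$ satisfies $\varphi=H\tilde a\varphi$. For real odd $\eta$ and $\vartheta=\tilde\eta/\varphi$, expanding the square gives

$$\langle a\eta,\eta-Ha\eta\rangle=\tfrac12\iint H(x,x')\,(\tilde a\varphi)(x)\,(\tilde a\varphi)(x')\,[\vartheta(x)-\vartheta(x')]^2\ge0.\tag{9}$$

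Here the integrals include the weighted sums over sites. Equality forces $a\eta$ to be a multiple of $ay'$, which proves (b). Note that (9) holds at every $\omega$. ∎

### D. Stability Analysis

A multiplier $e^{-2\pi iz/\omega}$ corresponds to a solution $e^{-izt}\sum_k\eta_ke^{-ik\tau}$ of the linearization of (2). It is unstable when $\operatorname{Im}z>0$. Let $\mathcal G(z)$ act on harmonic $k$ by $G(z+k\omega)$. The eigenvalue problem is

$$\eta=\mathcal G(z)\,b\eta.\tag{10}$$

We use the spaces $X$ and $X'$ with norms $\sum e^{\gamma|n|}\|\sigma_n\|_{L^2}$ and $\sup e^{-\gamma|n|}\|\eta_n\|_{L^2}$, respectively. We take $\gamma$ below one third of the decay rate of $b$.

Then $b$ maps $X'$ to $X$, and $\mathcal G$ maps $X$ to $X'$ with norm at most $C\sup_k|G(z+k\omega)|_\gamma$. The product $\mathcal Gb$ is compact. For $\operatorname{Im}z>0$, a solution of (10) in $X'$ lies in $\ell^2(L^2)$, so it gives a true multiplier.

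**Theorem 2.** *Suppose that the band edge is regular. Fix $j$, and suppose that the numbers $0$ and $\pm\omega_i$ ($i\ne j$) are distinct modulo $\omega_j$. Then there is a branch of even NLMs $y=\epsilon e_j\cos\tau+O(\epsilon^2)$ with $\omega=\omega_j+O(\epsilon)$.*

*Suppose also that each $i\ne j$ satisfies either $\omega_i<\omega_j-2$, or $|\omega_i-\omega_j|<2$ and $\Gamma_{ij}>0$. For small $\epsilon\neq0$, the unstable multipliers are then exactly one conjugate pair for each $i$ with $\omega_j-2<\omega_i<\omega_j$. This pair has exponents $z$ and $-z^*$, where*

$$z=\omega_i+O(\epsilon^2),\qquad \operatorname{Im}z=\frac{\omega_i\Gamma_{ij}}{32}\,\epsilon^2+o(\epsilon^2).\tag{11}$$

*Proof.* Write (3) as $\bar h+y-\bar y-Hh=0$, on even functions with norm $\sup e^{4\gamma|n|}\|y_n\|_{H^1}$. Its linearization at zero is the identity on the mean and $1-L/(k\omega)^2$ on harmonic $k$. At $\omega=\omega_j$, it is Fredholm of index zero with kernel spanned by $e_j\cos\tau$, and the crossing in $\omega$ is transversal. The Crandall–Rabinowitz theorem [18] gives a smooth branch, on which $b=\frac\epsilon2e_j\cos\tau+O(\epsilon^2)$.

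Modulo $\omega$, the poles of $\mathcal G$ lie near $0$ and $\pm\omega_i$. Outside small fixed discs about these points, $\|\mathcal Gb\|=O(\epsilon)$, so (10) has only the trivial solution. In each disc, let $\mathcal G_r$ be $\mathcal G$ with its pole terms removed. By the symmetry $z\mapsto-z^*$, it suffices to treat the discs about $\omega_i$ and $0$.

*The disc about $\omega_i$.* The pole term is $\omega_i^2(z^2-\omega_i^2)^{-1}e_i\langle e_i,\cdot\rangle$, in harmonic zero. Thus (10) has a nontrivial solution if and only if

$$z^2-\omega_i^2=\omega_i^2\langle e_i,b(1-\mathcal G_rb)^{-1}e_i\rangle.\tag{12}$$

The term $\langle e_i,be_i\rangle$ is real, and its first-order part averages to zero. With $w=e_ie_j$, the next term is
$$\tfrac{\epsilon^2}{16}\langle w,[G(z-\omega)+G(z+\omega)]w\rangle+O(\epsilon^3).$$
So (12) reads $z-\omega_i=\epsilon^2(\Theta+o(1))$, where
$$\operatorname{Im}\Theta=\tfrac{\omega_i}{32}\operatorname{Im}\langle w,G(\omega_i-\omega_j+i0)w\rangle.$$
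There are three cases.

- If $0<\omega_i-\omega_j<2$, then $\operatorname{Im}\Theta<0$ by (5). There is no unstable root.
- If $0<\omega_j-\omega_i<2$, then $\operatorname{Im}\Theta=\omega_i\Gamma_{ij}/32>0$. Rouché's theorem on a disc about $\omega_i+\epsilon^2\Theta$ gives exactly one root, which satisfies (11).
- If $\omega_i<\omega_j-2$, no frequency $\omega_i+k\omega_j$ lies in $[-2,2]$. Then (12) is analytic in the full disc and real on the real axis. Its only root is real.

*The disc about $0$.* Here $\mathcal G_r$ continues analytically to the full disc. There are two pole terms, along $E_\pm=e_je^{\mp i\tau}$. Equation (10) reduces to $\det\mathcal D(z)=0$, where
$$\mathcal D_{\pm\pm'}(z)=[(z\pm\omega)^2-\omega_j^2]\delta_{\pm\pm'}-\omega_j^2\langle E_\pm,b(1-\mathcal G_rb)^{-1}E_{\pm'}\rangle.$$
At $\epsilon=0$, the determinant is $z^2(z^2-4\omega_j^2)$. It therefore has exactly two zeros in the disc for small $\epsilon$.

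Pass to the basis $e_j\cos\tau$, $e_j\sin\tau$, labeled $c$ and $s$. Both $b$ and $\mathcal G_r(0)$ preserve parity in $\tau$, so $\mathcal D_{cs}(0)=\mathcal D_{sc}(0)=0$. The odd solution $y'$ has a nonzero component along $e_j\sin\tau$, so $\mathcal D_{ss}(0)=0$.

Off the band, $G$ is even in $\zeta$, so $\partial_z\mathcal G_r(0)$ maps odd functions to even ones. The $z$-derivative of the diagonal term of $\mathcal D$ at $0$ does the same. Hence $\partial_z\mathcal D_{ss}(0)=0$. Thus $\det\mathcal D=O(z^2)$, and both zeros are at $z=0$. ∎

**Corollary.** *For a single impurity of any radius ratio $\rho<1$, the small-amplitude NLMs are spectrally stable.*

Indeed, $N=P=1$, so the edge is regular by Lemma 2, and there is no index $i\ne j$.

## IV. Monoatomic Granular Chain with Two Impurities

### A. Harmonic Approximation (Linear Analysis)

Place the impurities at beads $0$ and $d\ge2$, and put $D=(d-1)/2$. For identical impurities, matching a solution with one node gives
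$$m=\frac1{c\omega^2-1-\lambda}+\frac1{c\omega^2-1-\sinh k(D-1)/\sinh kD},\qquad\lambda=e^{-k}.$$
The right side vanishes as $\omega\to\infty$. Letting $\omega\to2$, we see that $N=2$ whenever

$$m<\frac1{4c-2}+\frac1{4c-2+2/(d-1)}.\tag{13}$$

For each $\rho$, this holds for large $d$. For the value $\rho=0.8$ of [1], it holds for all $d\ge2$.

Assume that $N=2$, and put $\nu=\omega_1-\omega_2$. To show that $\Gamma_{12}>0$, we use real solutions of

$$J_n=(V_n-V_{n+1})/c_n,\qquad J_n-J_{n-1}=\nu^2m_nV_n.\tag{14}$$

**Lemma 3.** *Let $\nu<2$; the impurities need not be identical. Suppose that a solution of (14) has $V_n\ge\frac12$ for $-1\le n\le d+1$, and $|J_{-1}|,|J_d|\le\nu$. Then $\Gamma_{12}>0$.*

*Proof.* Since $LJ=\nu^2J$, the sequence $J$ is a combination of $\psi^\pm$. It suffices to show that $\langle w,J\rangle\ne0$, where $w=e_1e_2$.

The sequence $w$ changes sign once, and $\sum c_nw_n=0$. After a choice of sign, $W_n=\sum_{k<n}c_kw_k$ is therefore nonnegative, and positive for large $|n|$. Summation by parts gives
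$$\langle w,J\rangle=-\nu^2\sum_nm_nW_nV_n.$$
The terms with $0\le n\le d$ in this sum are nonnegative.

For $n\ge d+1$, $W_n$ is a positive multiple of $\lambda^n$. Here $\lambda=\lambda_1\lambda_2$ is the product of the two decay factors. The recursion (14) gives
$$\sum_{k\ge0}\lambda^kV_{d+1+k}=\frac{(1-\lambda)V_{d+1}-\lambda J_d}{(1-\lambda)^2+\lambda\nu^2}.$$
This is positive, because
$$\lambda^{-1}-1>2(\lambda_1^{-1/2}-1)\ge2(\omega_1-2)>2\nu.$$
The left tail is positive for the same reason. ∎

**Lemma 4.** *For identical impurities with $d\ge2$ and $N=2$, we have $\nu<1/[2c(d-1)]$ and $\Gamma_{12}>0$.*

*Proof.* Let $x_n$ be $n-D$ truncated to $[-D,D]$. By reflection symmetry, $xe_1$ is orthogonal to $e_1$. The min-max principle gives
$$\omega_1^2-\omega_2^2\le\frac{\langle xe_1,(\omega_1^2-L)xe_1\rangle}{\|xe_1\|^2}=\frac{\sum_{n=1}^{d-1}|e_{1,n}e_{1,n-1}|}{\|xe_1\|^2}.$$
For $0\le n\le d-1$, $|e_{1,n}|$ is a hyperbolic cosine centered at $D$. The numerator is therefore at most $(d-1)e_{1,0}^2$. The denominator is at least $2cD^2e_{1,0}^2$. Since $\omega_1+\omega_2>4$, the bound on $\nu$ follows.

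Take the solution of (14) with $V_{d-n}=V_n$ that equals $1$ at the central bead or beads. As long as $V\geq0$, it decreases away from the center, and $0\le J_n\le\nu^2(n-D)$ for $n\ge D$. Its total decrease up to bead $d+1$ is at most
$$c\nu^2\sum_{D\le n\le d}(n-D)\le\frac{c\nu^2(d+2)^2}8<\frac{(d+2)^2}{32(d-1)^2}\le\frac12.$$
Also $J_d\le\nu^2(d+1)/2<\nu$. So Lemma 3 applies. ∎

### B. Stability Analysis for Two Identical Impurities

**Theorem 3.** *Consider two identical impurities of any radius ratio $\rho<1$ at any separation $d\ge2$, with $N=2$; condition (13) suffices. At small amplitude, the NLMs bifurcating from $\omega_2$ are spectrally stable. Those bifurcating from $\omega_1$ have exactly one pair of unstable multipliers, with growth rate $\omega_2\Gamma_{12}\epsilon^2/32+o(\epsilon^2)$, where $\Gamma_{12}>0$. They are orbitally unstable.*

*Proof.* The edge is regular by Lemma 2. Lemma 4 gives $\Gamma_{12}>0$ and $0<\nu<1/2$, so $0$ and $\pm\nu$ are distinct modulo either frequency. Apply Theorem 2. ∎

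For $d=2$ and $\rho=0.8$, the unstable branch is the symmetric branch of [1], which starts at 23.98 kHz. The upper mode pumps the lower one, and a sound wave carries away the frequency difference.

We now remove the restriction to small amplitude. For the maximal NLM of a *single* impurity, let $\beta\geq0$ be as in (6), and let $I=\langle h,Hh\rangle/\omega>0$ be its action.

**Theorem 4.** *Fix $\rho<1$. For almost every $\omega\in(2,\omega_*)$, there is $d_0$ with the following property. For $d\ge d_0$, the maximal NLM of frequency $\omega$ on two identical impurities has a nonreal unstable multiplier, and so it is orbitally unstable. The exponent $z_d$ is exponentially small in $d$, and*

$$\operatorname{Im}z_d=(1+o(1))\,\frac{\omega(6I+\beta)^2}{32(3I+2\beta)}\,d^2(\operatorname{Re}z_d)^4\qquad(d\to\infty).\tag{15}$$

*Proof.* Take $\omega$ such that Theorem 1(a,b) holds for one impurity and $\omega_*\notin\omega\mathbb Z$. A superscript $d$ refers to the chain with two impurities.

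Translates of the single-impurity eigenvector show that this chain has two defect frequencies tending to $\omega_*$. By Lemma 2, it has no others.

*Step 1: convergence of the NLM.* For fixed $n$ and $k$, the $k$th iterates at site $n$ agree for the two chains once $d$ is large. Hence $\limsup Q^d_{\omega,n}\le Q_{\omega,n}$.

For a lower bound, take $\omega<\omega'<\omega_*$ and put $\underline Q=[Q_{\omega'}-\epsilon\sin\tau]_+$, which has finite support. At distant sites, (8) and $\omega'>2$ give
$$T_\omega\underline Q\ge T_{\omega'}\underline Q\ge Q_{\omega'}-\epsilon\sin\tau.$$
At the finitely many other sites, $\omega^{-2}B\underline Q\ge\omega'^{-2}BQ_{\omega'}$ for small $\epsilon$, so $T_\omega\underline Q\ge Q_{\omega'}$.

Thus $\underline Q$ is a subsolution. It remains one for the two-impurity chain when $d$ is large. Letting $\epsilon\to0$ and then $\omega'\to\omega$, we obtain $Q^d_{\omega,n}\to Q_{\omega,n}$. So $b^d_n\to b_n$ uniformly in $\tau$, with the uniform decay bound proved in Theorem 1.

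*Step 2: reduction to a half-chain.* The maximal NLM is invariant under
$$(\mathcal Sf)_n(\tau)=f_{d-1-n}(\tau+(d-1)\pi).$$
We restrict (10) to $\mathcal S\eta=-\eta$. Such functions are determined by their values on $n<D$, and we now take norms and brackets over that half-chain. Extended by zero, $b^d$ converges to $b$ as an operator from $X'$ to $X$.

On this sector, write $\mathcal G^d=\mathcal G^\flat+z^2R^-(z)$. The last term acts only on harmonic zero, on which $\mathcal G^\flat=-1$.

For $z$ in a small fixed disc and $k\neq0$, the numbers $(z+k\omega)^2$ stay away from the spectra of $L$ and $L^d$. The corresponding kernels are uniformly bounded, decay exponentially off the diagonal, and converge entrywise. So $\mathcal G^\flat(z)$ converges in norm, uniformly in the disc, to its single-impurity counterpart.

The kernel $R^-$ is given by (4), with $f^+$ replaced by the solution $\psi$ that equals $\sin(q(D-n))/\sin q$ between the impurities. For $|z|\le d^{-2}$, we have:

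- $[\psi,f^-]=-1+O(1/d)$;
- $\psi_n/D\to1$ for each $n$;
- $|\psi_n|/D+|f_n^-|\le Ce^{\gamma|n|/2}$.

Hence $R^-$ is analytic in this disc, with $|R^-|_\gamma\le Cd$.

For real $z$, the sequence $\operatorname{Im}(f^-/[\psi,f^-])$ has zero Wronskian with $\psi$, so it is a multiple of $\psi$. The identity $[(f^-)^*,f^-]=2i\sin q$ fixes the multiple and gives

$$\operatorname{Im}R^-_{nn'}=-\frac{\sin q}{|[\psi,f^-]|^2}\,\psi_n\psi_{n'}.\tag{16}$$

Let $p$ be the multiple of $\delta_{n0}\sin\tau$ with $\langle p,y'\rangle=1$. Consider the system

$$\eta=\mathcal G^d(z)\sigma,\qquad \sigma=b^d\eta+\Lambda p,\qquad\langle p,\eta\rangle=1,\tag{17}$$

for the unknowns $(\eta,\Lambda)\in X'\times\mathbb C$.

Its single-impurity limit at $z=0$ is Fredholm of index zero. In the homogeneous version, pairing with $by'$ gives $\Lambda=0$, and Theorem 1(b) then gives $\eta=0$. So the limit is invertible, and its solution is $(y',0)$.

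For large $d$, (17) therefore has a unique solution, analytic and uniformly bounded on $|z|\le d^{-2}$. A zero of $\Lambda$ in the upper half-plane gives an unstable multiplier.

*Step 3: the value $\Lambda_0=\Lambda(0)$.* At $z=0$, $\eta$ is real and odd, and $\eta=H\xi$ with $\xi=a^d\eta+\Lambda_0p$. Hence
$$\langle a^d\eta,\eta-Ha^d\eta\rangle=\Lambda_0\big(1-\Lambda_0\langle p,Hp\rangle\big).$$
The left side is positive by (9). Indeed, $a^d\eta$ is nonzero and antisymmetric under $\mathcal S$, whereas $a^d(y^d)'$ is symmetric. Since $H\ge0$, we obtain $\Lambda_0>0$.

Let $\vartheta$ be the antisymmetric function equal to $(y^d)'$ on $n<D$. Then $\vartheta-Ha^d\vartheta$ is supported on the last contact of the half-chain, where it is $O(e^{-\kappa d/2})$. Therefore
$$\Lambda_0\langle\vartheta,p\rangle=\langle\vartheta-Ha^d\vartheta,\xi\rangle=O(e^{-(\kappa-\gamma)d/2}).$$
As $\langle\vartheta,p\rangle\to1$, the positive number $\Lambda_0$ is exponentially small.

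*Step 4: expansion in $z$.* First solve (17) with $\mathcal G^\flat$ in place of $\mathcal G^d$. This solution is analytic in a fixed disc, and its Taylor coefficients converge as $d\to\infty$. Time reversal shows that $\Lambda^\flat$ is even in $z$ and that $\bar\sigma^\flat(0)=0$. Also $\Lambda^\flat$ is real for real $z$, since $\mathcal G^\flat$ is then Hermitian.

It follows that $z^2R^-\bar\sigma^\flat=O(d|z|^3)$. For the full system, we thus have

$$\Lambda(z)=\Lambda_0-\alpha_dz^2+O(d|z|^3),\qquad \bar\sigma(z)=zs_d+O(|z|^2),\tag{18}$$

where $\alpha_d\to\alpha$ and $s_d\to s$ in $X$.

The limits come from the single-impurity problem
$$\eta-\bar\eta=H(z)\xi,\qquad\bar\xi=0,\qquad\xi=a\eta+\Lambda p,$$
in which, on mean-free functions,
$$H(z)=L(z+i\omega\partial_\tau)^{-2}=H\Big(1+\frac{2iz}\omega\partial_\tau^{-1}-\frac{3z^2}{\omega^2}\partial_\tau^{-2}+O(z^3)\Big).$$
Comparison with (6) gives $\eta=y'-iz\chi+O(z^2)$. Since $\bar\sigma=-\bar\eta$, we find $s=i\bar\chi$.

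Pairing the equation with $h'=ay'$, and using $Hh'=y'$, gives $\Lambda=-\langle h',(H(z)-H)\xi\rangle$. Inserting $\xi=h'-iza\chi+O(z^2)$ yields

$$\alpha=(3I+2\beta)/\omega>0.\tag{19}$$

This coefficient equals $-dI/d\omega$, as in the energy criterion of [19].

Next, the Hertz law gives $(1+y)a=1+\frac32h$, whether or not the beads are in contact. Pair this identity with $\chi$. By (3) and (6), we have $\overline{a\chi}=0$, $\langle y,a\chi\rangle=-\beta$ and $\langle h,\chi\rangle=-\beta-2I$. Hence

$$\sum_nc_n\bar\chi_n=3I+\beta/2>0.\tag{20}$$

Thus the static expansion of the chain always changes with the frequency of the NLM. This is what couples the internal oscillation to sound at every amplitude.

*Step 5: the unstable zero.* For real $z$, (17) gives $\langle\sigma,\mathcal G^d\sigma\rangle=\langle b^d\eta,\eta\rangle+\Lambda^*$. Take imaginary parts and use (16), (18) and (20). Uniformly for $0<z\le d^{-2}$,
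$$\operatorname{Im}\Lambda(z)=\frac{z^2\sin q}{|[\psi,f^-]|^2}\,|\langle\psi,\bar\sigma\rangle|^2=(1+o(1))\,D^2(3I+\beta/2)^2z^5.$$

By Step 3, (18) and (19), $\operatorname{Re}\Lambda$ has a real zero $z_r=(1+o(1))\sqrt{\Lambda_0/\alpha}$, which is exponentially small. Cauchy's estimate applied to (18) gives $\Lambda'(z)=-2\alpha z_r(1+o(1))$ for $|z-z_r|\le d^3z_r^4$.

Rouché's theorem now provides a zero
$$z_d=z_r+i\,(1+o(1))\,\frac{\operatorname{Im}\Lambda(z_r)}{2\alpha z_r}.$$
It lies in the upper half-plane and satisfies (15). ∎

### C. Stability Analysis for Distinct or Adjacent Impurities

For distinct impurities with $d\ge2$ and $N=2$, put $\mu=\sum_{n=0}^dm_n$ and $C_d=\sum_{n=0}^dc_n$. Suppose that
$$\nu\mu\le1,\qquad \nu^2\mu C_d\le\tfrac12.$$
Start (14) from $V_{-1}=V_0=1$. Induction gives $0\le J_n\le\nu^2\mu$ and $V_{n+1}\ge\frac12$ for $0\le n\le d$. So Lemma 3 applies. Since $\nu<1$, the conclusions of Theorem 3 hold.

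The example in [1] has $d=2$ and radius ratios $0.775$ and $0.8$. The linear frequencies reported there give $\nu<0.2$, while $\mu<2$ and $C_d<3.2$. Both inequalities hold with room to spare.

For identical impurities in contact, the two reflection sectors give the equations
$$m=\frac{2\rho^{1/3}}{\omega^2}+\frac1{c\omega^2-1-\lambda}\qquad\text{and}\qquad m=\frac1{c\omega^2-1-\lambda}.$$
Both right sides decrease in $\omega$. The first equation has exactly one root with $\omega\geq2$, and that root exceeds $2$. The second has none if $m>1/(4c-2)$, as is the case for $\rho=0.8$. Then $N=1$ and the edge is regular, so the small-amplitude NLMs are spectrally stable.

## V. Conclusions and Future Challenges

We have shown that sound radiation selects among the breathing modes of a granular crystal with defects. Near the linear limit, removing the boundaries leaves the single-impurity mode and the lower two-impurity mode spectrally stable, but it does not stabilize the upper mode. For well-separated impurities, this instability occurs throughout the gap, apart from a null set of frequencies. It involves no symmetry-breaking bifurcation. Its rate is small, so it is compatible with the robustness seen over short times in [1].

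Several questions remain open:

- Our stability statements are spectral and concern small amplitudes.
- Theorem 4 gives no explicit $d_0$. In particular, it does not settle the case $d=2$ at large amplitude.
- We have not proved that staggered NLMs are unique, nor that the maximal NLMs join the small-amplitude branch.
- We have not treated the asymmetric branches found in [1].

It would also be interesting to determine the final state of the instability. The decay mechanism suggests that the energy collects in the lowest defect mode.
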